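\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{construction}{Construction}

\newcommand{\las}[1]{\textsc{Longest ${#1}$-Avoiding Subsequence}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ov}{\overline}

\begin{document}

\title{A Complexity Dichotomy for\\ Longest Pattern-Avoiding Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed permutation~$\sigma$, the \las{\sigma} problem asks whether a given permutation has a subsequence of a prescribed length in which the pattern~$\sigma$ does not occur. Polynomial-time algorithms are known for monotone patterns, by a theorem of Greene [Adv.~Math.~'74], and for patterns of length three, by work of Albert et al.\ [Australas.~J.~Combin.~'03]. We determine the complexity of the problem for every pattern. If $\sigma$ is monotone, or becomes monotone when its first two or its last two entries are exchanged, then the problem can be solved in polynomial time. This gives an infinite family of new tractable cases, the smallest of which is~$1243$. For every other pattern, the problem is NP-complete. As a consequence, \textsc{Chordal Vertex Deletion} and \textsc{Interval Vertex Deletion} are NP-complete on permutation graphs.
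\end{abstract}

\section{Introduction}

In a deletion problem for permutations, we want to keep as many entries of a given permutation as possible, subject to a condition on their relative order. Such conditions are usually phrased in terms of patterns. An \emph{occurrence} of a permutation~$\sigma$ in a permutation~$\pi$ is a subsequence of~$\pi$ whose entries are in the same relative order as those of~$\sigma$. If there is one, then $\pi$ \emph{contains} the pattern~$\sigma$, and otherwise $\pi$ \emph{avoids}~$\sigma$. For example, a permutation avoids $21$ if it is increasing, it avoids $231$ if it can be sorted with a stack, and it avoids $321$ if it is the union of two increasing sequences.

Every fixed pattern~$\sigma$ defines one computational problem.
\begin{quote}
\las{\sigma}\\
\textbf{Input:} A permutation~$\pi$ of length~$n$ and an integer~$K$.\\
\textbf{Question:} Does $\pi$ have a subsequence of length at least~$K$ that avoids~$\sigma$?
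\end{quote}
For $\sigma=21$, this is the longest increasing subsequence problem. The generalization goes back to Albert et al.~\cite{AAA03}, who raised it for arbitrary classes of permutations. Its optimum also governs the length statistics studied by Albert~\cite{Alb07} and the distance used in property testing for order patterns~\cite{NV21}. Two families of patterns are known to be tractable.

\begin{theorem}[\cite{Gre74,AAA03}]\label{thm:known}
If $\sigma$ is monotone or has length at most three, then \las{\sigma} can be solved in polynomial time.
\end{theorem}

We know of no published classification for any other pattern, not even for one of the 22 non-monotone patterns of length four.

For graphs, the corresponding question has a uniform answer. Lewis and Yannakakis~\cite{LY80} proved that vertex deletion is NP-hard for every nontrivial hereditary property, by turning each edge of a \textsc{Vertex Cover} instance into a forbidden subgraph. Their reduction keeps unrelated gadgets apart by putting no edges between them. In a permutation this is impossible. Any two gadgets have some relative position, and entries of distant gadgets may combine into further occurrences of the pattern. By Theorem~\ref{thm:known}, this obstacle cannot always be overcome unless $\mathrm{P}=\mathrm{NP}$.

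We determine exactly when it can. Call a pattern \emph{almost monotone} if it is monotone, or if it becomes monotone when its first two entries or its last two entries are exchanged.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a pattern.
\begin{enumerate}
\item If $\sigma$ is almost monotone, then \las{\sigma} can be solved in polynomial time. For a non-monotone such pattern of length~$k+2$, time $O(n^{3k+2})$ suffices.
\item If $\sigma$ is not almost monotone, then \las{\sigma} is NP-complete.
\end{enumerate}
\end{theorem}

All patterns of length at most three are almost monotone. For every greater length there are exactly six almost monotone patterns. For length four, these are $1234$, $1243$, $2134$, $4321$, $4312$, and~$3421$.

We prove the second statement in Section~\ref{sec:hard}. The proof has two parts. First, we give reductions from a layered version of planar \textsc{Vertex Cover} for the patterns $1324$, $1342$, $1432$, $2413$, and for the family $2143$, $21354$, $213465,\dots$\,. Second, we show that hardness is preserved when an entry is added at either end of a pattern. Up to symmetry, every pattern that is not almost monotone arises in this way from one of those just listed. The first statement is proved in Section~\ref{sec:easy}, by a dynamic program that chooses a staircase and a noncrossing family of chords simultaneously. Section~\ref{sec:graphs} contains the application to permutation graphs.

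\subparagraph{Related Work.}
Albert et al.~\cite{AAA03} observed that the longest subsequence problem is NP-hard for general sets of permutations, and they gave a construction that yields many tractable classes. Their algorithm for the non-monotone patterns of length three takes $O(n^5)$ time (see also~\cite{Alb07}), which is the case $k=1$ of our bound. Tiskin~\cite{Tis07} obtained faster algorithms for some classes defined by several short patterns.

The closest dichotomy is due to Jel\'inek and Kyn\v{c}l~\cite{JK17}. It concerns a different problem, namely finding one \emph{given} $\sigma$-avoiding permutation in a text. That problem is NP-complete already for $\sigma=321$, so its boundary differs from ours. We borrow from their work, and from Jel\'inek, Opler, and Pek\'arek~\cite{JOP21}, the idea of passing information through pairs of points that enclose other points, arranged along a staircase or a spiral. Cutting a permutation along a Ferrers shape is a standard tool in the study of Wilf-equivalence~\cite{BW00,BWX07}, and so is reading the points in the shape as chords~\cite{BE13}. We use both for the hardness results and for the algorithm. The recurrence for noncrossing chords is of the kind used for independent sets in circle graphs, a problem first solved by Gavril~\cite{Gav73}.

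\section{Preliminaries}\label{sec:prelim}

A \emph{point set} is a finite subset of the plane in which no two points share an $x$-coordinate or a $y$-coordinate. Reading the heights from left to right gives a permutation, and we identify $\pi$ with the set of points~$(i,\pi(i))$. If $q$ is to the right of~$p$, then we write $p\nearrow q$ if $q$ is above~$p$ and $p\searrow q$ otherwise. In the latter case, the two points form an \emph{inversion}. We write $\del_\sigma(P)$ for the least number of points whose deletion from~$P$ leaves a $\sigma$-avoiding set. The size of a smallest vertex cover of a graph~$H$ is denoted by~$\vc(H)$.

Let $\iota_k:=12\cdots k$. The \emph{direct sum} $\alpha\oplus\beta$ is obtained by placing $\beta$ above and to the right of~$\alpha$. The eight symmetries of the square act on point sets and on patterns, and symmetric patterns define equivalent problems. The almost monotone patterns are exactly those that are symmetric to $\iota_k$ or to $\iota_k\oplus 21$ for some~$k\ge1$. Each of the other 18 patterns of length four is symmetric to one of
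\[
1324,\qquad 1342,\qquad 1432,\qquad 2143,\qquad 2413,
\]
whose symmetry classes have $2$, $8$, $4$, $2$, and~$2$ members, respectively.

Our reductions start from \textsc{Vertex Cover} on graphs that come with a layered layout.

\begin{definition}
Let $G$ be a graph without isolated vertices, with a linear order~$<$ on~$V(G)$ and an enumeration $e_1,\dots,e_m$ of its edges. Let $A_i$ be the set of vertices that are incident with edges $e_j$ and~$e_{j'}$ for some $j\le i\le j'$. The order and the enumeration form a \emph{schedule} if, for every~$i$, the two ends of~$e_i$ are consecutive in~$(A_i,<)$.
\end{definition}

The \emph{ladder}~$L$ of a schedule is the following graph. It has a vertex~$w_{2i}$ for each $w\in A_i$ and a vertex~$w_{2i+1}$ for each $w\in A_i\cap A_{i+1}$. The index of a vertex is its \emph{level}. For each $w\in V(G)$, the edges $w_tw_{t+1}$ join the vertices~$w_t$ into a path, the \emph{track} of~$w$. In addition, each edge $e_i=uv$ gives a \emph{rung}~$u_{2i}v_{2i}$.

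The \emph{subdivided ladder}~$L^*$ is obtained by replacing each rung $u_{2i}v_{2i}$, where $u<v$, by a path $u_{2i}\,s_i\,s_i'\,v_{2i}$. We call $\{s_i,s_i'\}$ a \emph{bridge} and put it on level~$2i-1$. Each level is ordered according to its tracks, with $s_i$ and then~$s_i'$ placed after the tracks $w\le u$ and before all other tracks. The \emph{predecessors} of a vertex of~$L^*$ are its neighbors on the preceding level. Every edge of~$L^*$ is a bridge or joins a vertex to one of its predecessors. No track strictly between $u$ and~$v$ has a vertex on level $2i-1$ or~$2i$. This gives the following property.
\begin{itemize}
\item[(P)] The predecessor sets of the vertices on one level are pairwise disjoint, each of them consists of consecutive vertices, and they appear in the same order as the vertices to which they belong.
\end{itemize}

\begin{lemma}\label{lem:ladder}
\textsc{Vertex Cover} is NP-hard on ladders and on subdivided ladders, even if the schedule is part of the input.
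\end{lemma}

\begin{proof}
\textsc{Vertex Cover} is NP-hard on planar graphs~\cite{GJS76}. Let $G$ be planar and without isolated vertices. A \emph{visibility representation} of~$G$ can be computed in polynomial time~\cite{RT86,TT86}. It assigns pairwise disjoint horizontal segments to the vertices, and to each edge a vertical segment that joins the segments of its ends and meets no other horizontal segment. Order the vertices by height and the edges by abscissa, breaking ties arbitrarily. This is a schedule: if $e_i=uv$ and $w\in A_i$, then the segment of~$w$ spans the abscissa of~$e_i$, so $u<w<v$ would force it to meet the segment of~$e_i$.

Let $q_w$ be the number of vertices of odd level on the track of~$w$, and let $q:=\sum_w q_w$. The track of~$w$ has $q_w+1$ vertices of even level. We claim that $\vc(L)=\vc(G)+q$. Given a vertex cover~$C$ of~$G$, take the even vertices on the tracks of~$C$ and the odd vertices on all other tracks. This covers~$L$ with $|C|+q$ vertices. Conversely, a track has a perfect matching after the removal of any one even vertex. Hence a vertex cover of~$L$ has at least $q_w$ vertices on the track of~$w$, and at least $q_w+1$ if it includes an even one. Because of the rungs, the tracks of the latter kind form a vertex cover of~$G$. This proves the claim.

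Subdividing an edge twice increases the vertex cover number by exactly one~\cite{Pol74}. Thus $\vc(L^*)=\vc(L)+m$.
\end{proof}

It is convenient to build the instances first with auxiliary points that may not be deleted.

\begin{definition}
A \emph{$\sigma$-model} of a graph~$H$ is a point set $V(H)\cup Z$, consisting of one point for each vertex and a set~$Z$ of \emph{auxiliary} points, such that
\begin{itemize}
\item[\textup{(M1)}] $Z\cup\{p,q\}$ contains~$\sigma$ for every edge~$pq$ of~$H$, and
\item[\textup{(M2)}] $Z\cup I$ avoids~$\sigma$ for every independent set~$I$ of~$H$.
\end{itemize}
A $2143$-model is \emph{centered} if, for every edge~$pq$, the set $Z\cup\{p,q\}$ has an occurrence of~$21354$ whose middle point is auxiliary.
\end{definition}

\begin{lemma}\label{lem:inflate}
Let $\sigma\in\{1324,1342,1432,2143,2413\}$. From a $\sigma$-model of~$H$, one can compute in polynomial time a point set~$P$ with $\del_\sigma(P)=\vc(H)$. For every fixed $k\ge0$, the same holds for $\sigma=21\oplus\iota_k\oplus21$ if a centered $2143$-model of~$H$ is given.
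\end{lemma}

\begin{proof}
Let $\tau$ be the pattern of the model, and let $k:=0$ for the first statement. Replace every auxiliary point by a tiny monotone \emph{run} of $|V(H)|+k+1$ points. The runs are decreasing if $\tau=1342$ and increasing otherwise. Call the result~$P$.

The pattern $1342$ has no adjacent entries of the form $j+1,j$, and the other four patterns have no adjacent entries of the form $j,j+1$. Therefore an occurrence of~$\tau$ in~$P$ uses at most one point of each run, and so it corresponds to an occurrence in the model. By~(M2), deleting a vertex cover destroys all occurrences of~$\tau$, and hence all occurrences of~$\sigma$. Thus $\del_\sigma(P)\le\vc(H)$.

Let $S$ be a smallest set such that $P\setminus S$ avoids~$\sigma$. Since $|S|\le|V(H)|$, every run keeps at least $k+1$ points. If $S$ missed both ends of an edge, then (M1) would give an occurrence of~$\sigma$ in~$P\setminus S$. For the second statement, we obtain this occurrence by taking $k$ points from the run of the middle point. Hence $S\cap V(H)$ is a vertex cover.
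\end{proof}

\section{Hardness for Patterns That Are Not Almost Monotone}\label{sec:hard}

By Lemmas~\ref{lem:ladder} and~\ref{lem:inflate}, hardness for one of the five patterns of length four follows once we can construct models of ladders, or of subdivided ladders, in polynomial time. We do this in Sections \ref{sec:intervals}--\ref{sec:spiral} and treat longer patterns in Section~\ref{sec:lift}.

The constructions are described by words. Whenever a word mentions a vertex~$w_t$ that does not exist, the corresponding letter is omitted. All constructions can clearly be carried out in polynomial time.

\subsection{The Patterns 1324, 1342, and 1432}\label{sec:intervals}

These three patterns begin with their smallest entry, which allows us to work with intervals. Let $W$ be a word of distinct letters in which every letter~$p$ is matched by a later letter~$\ov p$. We identify $p$ with the interval $[\ell(p),r(p)]$ between the positions of these two letters. Two intervals \emph{cross} if they intersect and neither contains the other.

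We represent the interval~$p$ by the point $(r(p),-\ell(p))$. For $1\le j<|W|$, we add an auxiliary point $(j+\frac12,-j-\frac12)$, called an \emph{anchor}. A triple $(a,b,c)$ of intervals is an \emph{obstruction} for~$\sigma$ if its endpoints appear in the following order.
\[
\begin{array}{cll}
\sigma&\text{order of endpoints}&\text{meaning}\\\hline
1432& a\,b\,c\,\ov a\,\ov b\,\ov c&\text{three pairwise crossing intervals}\\
1342& b\,a\,c\,\ov a\,\ov b\,\ov c&a\subset b\text{, and $c$ starts in $a$ and ends after $b$}\\
1324& c\,a\,b\,\ov a\,\ov b\,\ov c&\text{two crossing intervals inside a third}
\end{array}
\]

\begin{lemma}\label{lem:obstruction}
Let $\sigma\in\{1324,1342,1432\}$ and let $X$ be a set of intervals of~$W$. The anchors and the points of~$X$ together contain~$\sigma$ if and only if $X$ contains an obstruction for~$\sigma$.
\end{lemma}

\begin{proof}
Regard the anchors as one-point intervals. Then $p\nearrow q$ holds if and only if $p$ lies in the interior of~$q$. Hence the last three points $a,b,c$ of an occurrence of~$\sigma$ belong to~$X$, and their intervals share an interior point. Their right endpoints appear in the order $a,b,c$, and their left endpoints appear in order of decreasing height. This is the order in the table. Conversely, an obstruction is completed to an occurrence by the anchor just before~$\ov a$.
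\end{proof}

\begin{construction}\label{con:intervals}
Let $L$ be a ladder. For each $i\in\{1,\dots,m\}$, we define a word~$W_i$. Within~$W_i$, we abbreviate $w_{2i-1},w_{2i},w_{2i+1}$ by $w^-,w,w^+$.

Arrange $A_i$ in increasing order, unless $\sigma=1432$ and $i$ is even, in which case we use decreasing order. Let $u$ and~$v$ be the ends of~$e_i$, where $u$ comes first in this arrangement. Replace the consecutive elements $u,v$ by the following \emph{double block}:
\begin{align*}
\sigma=1432:&\qquad f\;u\;\ov{u^-}\;u^+\;\ov f\quad g\;v\;\ov u\;\ov g\quad h\;\ov{v^-}\;v^+\;\ov v\;\ov h,\\
\sigma=1342:&\qquad f\;u\;\ov f\;\ov{u^-}\;u^+\quad h\;v\;\ov h\;\ov u\;\ov{v^-}\;v^+\;\ov v,\\
\sigma=1324:&\qquad U^+\;u\;u^+\quad V^+\;v\;v^+\quad \ov{u^-}\;\ov u\;\ov{U^-}\quad \ov{v^-}\;\ov v\;\ov{V^-}.
\end{align*}
Here $f,g,h$ are auxiliary intervals that are new for each block. For $\sigma=1324$, every vertex of odd level has its own auxiliary interval, called its \emph{cover}. The covers of $u^\pm$ and~$v^\pm$ are denoted by $U^\pm$ and~$V^\pm$.

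Replace every other element of~$A_i$ by a \emph{single block}. This is the double block with that element in the role of~$u$, and with $g$, $h$, $v$, $v^\pm$, and~$V^\pm$ removed. The result is~$W_i$.

For $\sigma=1432$, let $W:=W_1\cdots W_m$. For the other two patterns, let $W:=\gamma_1W_1\ov{\gamma_1}\cdots\gamma_mW_m\ov{\gamma_m}$, where the $\gamma_i$ are auxiliary intervals called \emph{guards}.
\end{construction}

An interval is \emph{short} if both of its endpoints lie in one block. The short intervals are the vertices of even level and the intervals $f,g,h$. A vertex of level~$2i+1$ starts in~$W_i$ and ends in~$W_{i+1}$, and so does its cover. We call these intervals \emph{long}.

\begin{lemma}\label{lem:intervals}
For $\sigma\in\{1324,1342,1432\}$, the points of the intervals of~$W$ and the anchors form a $\sigma$-model of~$L$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:obstruction}. For~(M1), the following table gives an obstruction $(a,b,c)$ for each edge that has an end in the double block of~$W_i$. The first two columns also serve for the single blocks.
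\[
\begin{array}{c|ccccc}
&u^-u&uu^+&uv&v^-v&vv^+\\\hline
1432&(u^-,f,u)&(f,u,u^+)&(u,g,v)&(v^-,v,h)&(v,h,v^+)\\
1342&(f,u^-,u)&(u,\gamma_i,u^+)&(h,u,v)&(h,v^-,v)&(v,\gamma_i,v^+)\\
1324&(u^-,u,U^-)&(u,u^+,U^+)&(u,v,\gamma_i)&(v^-,v,V^-)&(v,v^+,V^+)
\end{array}
\]
For~(M2), we show that every obstruction contains two adjacent vertices of~$L$. A single block is a subword of a double block, so it suffices to inspect double blocks.

\emph{Case 1: $\sigma=1432$.} Consecutive words $W_i$ and~$W_{i+1}$ list the tracks in opposite orders. Thus long intervals of the same level are nested. Long intervals whose levels differ by more than two are disjoint. Consequently, no three long intervals cross pairwise, and every obstruction has a short member. The intervals crossing a short interval can be read off its block:
\[
\begin{array}{c|c|c|c|c}
f&g&h&u&v\\\hline
u,u^-,u^+&u,v&v,v^-,v^+&f,g,u^-,u^+,v&g,h,v^-,v^+,u
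\end{array}
\]
Since $u^-$ and~$u^+$ are disjoint, an obstruction containing~$f$ contains $u$ and one of~$u^\pm$. Likewise, one containing~$h$ contains $v$ and one of~$v^\pm$. One containing~$g$ contains $u$ and~$v$. An obstruction without auxiliary intervals consists of $u$ or~$v$ together with two of its neighbors.

In the other two cases, all words~$W_i$ list the tracks in the same order. Thus two long intervals of the same level and of different tracks are not nested. Long intervals of different levels are not nested either. A guard contains no long interval and lies in no other interval. We obtain:
\begin{itemize}
\item[($*$)] If an interval that is not short lies inside another interval, then it is a vertex of odd level and the other interval is its cover.
\end{itemize}

\emph{Case 2: $\sigma=1342$.} Let $(a,b,c)$ be an obstruction. There are no covers, so $a$ is short by~($*$). The interval~$c$ starts inside~$a$ and ends after~$a$. If $a=u$, then $c\in\{u^+,v\}$. If $a=v$, then $c=v^+$. If $a=f$, then $c=u$, and $b$ contains~$f$ and ends before~$\ov u$, which forces $b=u^-$. If $a=h$, then $c=v$, and $b$ ends between $\ov h$ and~$\ov v$, which forces $b\in\{u,v^-\}$. In each case, the obstruction contains two adjacent vertices.

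\emph{Case 3: $\sigma=1324$.} Let $(a,b,c)$ be an obstruction, so that $a$ and~$b$ cross and lie inside~$c$. If both are short, then they are the intervals $u$ and~$v$ of a double block. Otherwise, by~($*$), one of them is a vertex~$p$ of odd level and $c$ is the cover of~$p$. The other one then has an endpoint in $c\setminus p$. The only endpoints in the interior of $c\setminus p$ belong to the two neighbors of~$p$ on its track.
\end{proof}

\subsection{The Pattern 2143}\label{sec:2143}

We place small gadgets, called \emph{sites}, along a decreasing diagonal. Each vertex shares its row with one site and its column with another. The levels alternate between the two sides of the diagonal.

\begin{construction}\label{con:2143}
Let $L^*$ be a subdivided ladder. The sites are grouped into \emph{segments} $1,\dots,2m+1$. Segment~$t$ has one \emph{track site} for each $w\in V(G)$, in increasing order of~$w$ if $t$ is odd and in decreasing order if $t$ is even. For $i\le m$, segment $2i-1$ also has a \emph{bridge site}, placed directly after the track site of the smaller end of~$e_i$. Number all sites consecutively from $1$ to~$N$.

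Site~$j$ has two words $X_j$ and~$Y_j$:
\[
\begin{array}{l|l|l}
\text{site}&X_j&Y_j\\\hline
\text{track site of $w$ in an odd segment $t$}& a\;w_t\;z\;w_{t-1}\;d& a\;z\;d\\
\text{track site of $w$ in an even segment $t$}& b\;z\;c& b\;\Lambda\;z\;w_t\;c\\
\text{bridge site in segment $2i-1$}& s_i'\;s_i\;z\;c\;d& z\;d\;c
\end{array}
\]
Here $a,b,c,d,z$ are auxiliary points that are new for each site, and $\Lambda$ lists the predecessors of~$w_t$ in their order. The point set is determined by listing its points from left to right as $X_1X_2\cdots X_N$, and from bottom to top as $Y_N\cdots Y_2Y_1$.
\end{construction}

\begin{lemma}\label{lem:2143}
Construction~\ref{con:2143} yields a centered $2143$-model of~$L^*$.
\end{lemma}

\begin{proof}
For a point~$p$, let $\col(p)$ and $\row(p)$ be the sites whose $X$-word and $Y$-word, respectively, contain~$p$. For an auxiliary point, these sites coincide. A vertex of odd level~$t$ has its column in segment~$t$ and its row in segment~$t+1$. A vertex of even level~$t$ has its row in segment~$t$ and its column in segment~$t+1$.

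Consequently, at a site of an odd segment~$t$, the vertices of level~$t$ lie below the auxiliary points of the site, and the vertex of level~$t-1$ lies above them. At a site of an even segment~$t$, the vertices of~$\Lambda$ lie to the left of the auxiliary points, and $w_t$ lies to their right.

By~(P), every level appears from bottom to top in its given order. It appears from left to right in the same order, except that $s_i$ and~$s_i'$ are exchanged. Thus the only inversions within a level are the bridges.

The following are now occurrences of~$21354$ with middle point~$z$:
\begin{itemize}
\item $a,w_t,z,w_{t-1},d$ at a track site of an odd segment,
\item $p,b,z,c,w_t$ at a track site of an even segment, for each $p$ in~$\Lambda$, and
\item $s_i',s_i,z,c,d$ at a bridge site.
\end{itemize}
Every edge of~$L^*$ appears in this list. This proves~(M1) and shows that the model is centered.

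For~(M2), let $I$ be an independent set. We first show that every inversion $p\searrow q$ in $Z\cup I$ satisfies
\begin{equation}\label{eq:inv}
\row(p)\le\col(q)\qquad\text{and}\qquad\col(p)\le\row(q).
\end{equation}
If the first inequality fails, then $\col(p)\le\col(q)<\row(p)\le\row(q)$. Hence $p$ and~$q$ are vertices of odd levels $t$ and~$t'$ with $t\le t'\le t+1$. They are therefore on the same level and form a bridge, which is impossible in~$I$. If the second inequality fails, then $\row(p)\le\row(q)<\col(p)\le\col(q)$. In the same way, $p$ and~$q$ are on the same even level, but such a level has no inversion.

Suppose that $p_1,p_2,p_3,p_4$ is an occurrence of~$2143$ in $Z\cup I$. We apply~\eqref{eq:inv} to $p_1\searrow p_2$ and to $p_3\searrow p_4$. Since $p_2$ is to the left of~$p_3$ and $p_4$ is above~$p_1$, we get
\[
\row(p_1)\le\col(p_2)\le\col(p_3)\le\row(p_4)\le\row(p_1).
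\]
Hence there is a site~$j$ such that $p_1,p_4$ occur in~$Y_j$ and $p_2,p_3$ occur in~$X_j$.

If $j$ is a track site of an odd segment, then $p_1$ and~$p_4$ belong to the increasing sequence $a,z,d$. This forces $p_2=w_t$ and $p_3=w_{t-1}$. If $j$ is a track site of an even segment, then $p_2$ and~$p_3$ belong to the increasing sequence $b,z,c$. This forces $p_1$ to be in~$\Lambda$ and $p_4=w_t$. In both cases, $I$ contains two adjacent vertices, a contradiction. Finally, if $j$ is a bridge site, then $p_1\in\{z,c,d\}$ forces $p_1=c$ and $p_2=d$. But then $X_j$ has no point to the right of~$p_2$ that could be~$p_3$.
\end{proof}

\subsection{The Pattern 2413}\label{sec:spiral}

The pattern~$2413$ is invariant under a quarter turn. We exploit this by winding the levels around the origin, one quadrant at a time. The quadrants are denoted by NE, NW, SW, and~SE.

\begin{construction}\label{con:spiral}
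Let $L^*$ be a subdivided ladder. We first add auxiliary points to its levels. For each edge $e_i=uv$ with $u<v$, insert a point~$z_i$ into level $2i-2$, after the tracks $w\le u$ and before all other tracks. Then give every vertex~$p$ of a track a \emph{partner}~$p^\circ$ on the same level. The partner is inserted directly before~$p$, except when $p=v_{2i-1}$ for the larger end~$v$ of~$e_i$, in which case it is inserted directly after~$p$. Let the word~$O_t$ list level~$t$ in the resulting order. It is empty for $t<0$ and for $t>2m$.

The sets $\{p,p^\circ\}$ and the bridges are called \emph{couples}. The couples are pairwise disjoint, and each consists of two consecutive letters of some~$O_t$. Let $O_t'$ be obtained from~$O_t$ by exchanging the two members of every couple. The \emph{targets} of $\{p,p^\circ\}$ are the predecessors of~$p$. The only target of the bridge $\{s_i,s_i'\}$ is~$z_i$.

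By~(P) and the placement of the new points, the target sets of the couples of level~$t$ are disjoint sets of consecutive letters of~$O_{t-1}$, and they appear in the same order as the couples. We can therefore merge $O_{t-1}$ and~$O_t'$ into a word~$R_t$ in which the letters between the two members of any couple of level~$t$ are exactly its targets.

Let $R:=R_0R_1\cdots R_{2m+1}$. A point of level~$t$ occurs once in~$R_t$ and once in~$R_{t+1}$, and each occurrence fixes one of its coordinates. A letter of~$R_t$ at position $\rho\ge1$ of~$R$ sets
\[
y:=\rho,\qquad x:=-\rho,\qquad y:=-\rho,\qquad\text{or}\qquad x:=\rho
\]
according as $t\equiv0,1,2$, or $3\pmod 4$. Finally, add the auxiliary point $o:=(\frac13,\frac23)$.
\end{construction}

\begin{lemma}\label{lem:spiral}
Construction~\ref{con:spiral} yields a $2413$-model of~$L^*$.
\end{lemma}

\begin{proof}
The levels $t\equiv0,1,2,3\pmod 4$ lie in NW, SW, SE, NE, respectively. The point set has the following properties.
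\begin{itemize}
\item[(S1)] We have $|x|<|y|$ in NE and~SW, and $|y|<|x|$ in NW and~SE. The point~$o$ is at distance less than~$1$ from both axes, and every other point is at distance at least~$1$ from both axes.
\item[(S2)] If two points of a quadrant do not form a couple, then one of them is farther from both axes than the other. If they form a couple, then this is not the case, and no third point of that quadrant lies between them horizontally or vertically.
\item[(S3)] The points that lie between the two members of a couple in the coordinate of smaller absolute value are exactly its targets. They lie in the next quadrant in clockwise direction.
\end{itemize}
Property~(S1) holds because $R_t$ precedes~$R_{t+1}$. For~(S2), note that different levels in one quadrant differ by at least four, and that $O_t$ and~$O_t'$ differ only within couples. Property~(S3) is the defining property of~$R_t$. The three properties and the pattern~$2413$ are all invariant under a quarter turn. When we consider a couple, we may thus assume that it lies in~NE. It is then an inversion, by~(S2).

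For~(M1), let $b\searrow d$ be a couple in~NE and let $c$ be one of its targets. By~(S3), the point~$c$ lies in~SE and is horizontally between $b$ and~$d$. Thus $o,b,c,d$ is an occurrence of~$2413$. This takes care of the bridges and of all edges between a vertex and a predecessor.

For~(M2), let $a,b,c,d$ be any occurrence of~$2413$, listed from left to right, so that $y(c)<y(a)<y(d)<y(b)$. We show that it contains two adjacent vertices.

\emph{Case 1: The occurrence contains a couple.} We may assume that the couple lies in~NE. It is then one of the inversions $(a,c)$, $(b,c)$, and $(b,d)$. If it is $(a,c)$, then $b$ lies in~NE and is horizontally between its members. If it is $(b,c)$, then $d$ lies in~NE and is vertically between its members. Both contradict~(S2). Hence the couple is $(b,d)$, and $c$ is one of its targets by~(S3). The occurrence therefore contains a bridge, or a vertex together with one of its predecessors.

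\emph{Case 2: The occurrence contains no couple.} By~(S2), its points in $\mathrm{NE}\cup\mathrm{SW}$ form an increasing sequence, and its points in $\mathrm{NW}\cup\mathrm{SE}$ form a decreasing sequence. There is only one way to split $2413$ like this: we have $a,d\in\mathrm{NE}\cup\mathrm{SW}$ and $b,c\in\mathrm{NW}\cup\mathrm{SE}$. Since $a\nearrow b$ and $b\notin\mathrm{NE}$, we get $a\in\mathrm{SW}$. Similarly, $c\nearrow d$, $b\searrow d$, and $a\searrow c$ give $d\in\mathrm{NE}$, $b\in\mathrm{NW}$, and $c\in\mathrm{SE}$. Using the shape of the pattern and (S1) alternately, we obtain
\[
|x(a)|>|x(b)|>|y(b)|>|y(d)|>|x(d)|>|x(c)|>|y(c)|>|y(a)|>|x(a)|.
\]
So this case cannot occur.
\end{proof}

Lemmas \ref{lem:ladder} and~\ref{lem:inflate}, applied to the models of Lemmas \ref{lem:intervals}, \ref{lem:2143}, and~\ref{lem:spiral}, give the following.

\begin{corollary}\label{cor:base}
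\las{\sigma} is NP-hard for $\sigma\in\{1324,1342,1432,2413\}$ and for $\sigma=21\oplus\iota_k\oplus21$ with any $k\ge0$.
\end{corollary}

\subsection{Longer Patterns}\label{sec:lift}

\begin{lemma}\label{lem:lift}
Let $\sigma$ have length at least two, and let $\tau$ be the pattern obtained by removing its first or its last entry. Then \las{\tau} reduces to \las{\sigma} in polynomial time.
\end{lemma}

\begin{proof}
By symmetry, assume that the first entry is removed. Let $\pi$ be a permutation of length~$n$. To the left of~$\pi$, add a monotone set~$Z$ that has $n+1$ points in each of the horizontal strips $j<y<j+1$ for $0\le j\le n$. We choose $Z$ to be decreasing if $\sigma(1)<\sigma(2)$ and increasing otherwise. We show that the resulting set~$P$ satisfies $\del_\sigma(P)=\del_\tau(\pi)$.

The points that an occurrence of~$\sigma$ has in~$Z$ form a prefix of it. By the choice of~$Z$, this prefix has length at most one. Hence every occurrence of~$\sigma$ in~$P$ contains an occurrence of~$\tau$ in~$\pi$, and $\del_\sigma(P)\le\del_\tau(\pi)\le n$.

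Conversely, let $S$ be a smallest set such that $P\setminus S$ avoids~$\sigma$. Since $|S|\le n$, every strip keeps a point of~$Z$. Any occurrence of~$\tau$ in $\pi\setminus S$ could be extended by one of these points to an occurrence of~$\sigma$. Thus $\pi\setminus S$ avoids~$\tau$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $\sigma$ be a pattern of length $r\ge5$ that is not almost monotone. If its first $r-1$ entries and its last $r-1$ entries both form almost monotone patterns, then $\sigma$ is symmetric to $21\oplus\iota_{r-4}\oplus21$.
\end{lemma}

\begin{proof}
Let $\mu$ be the pattern of $\sigma(2),\dots,\sigma(r-1)$. It has length at least three. Suppose that it is not monotone. As a proper suffix of an almost monotone pattern, $\mu$ becomes monotone when its last two entries are exchanged. Hence its first entry is its minimum or its maximum. As a proper prefix of an almost monotone pattern, $\mu$ also becomes monotone when its first two entries are exchanged. Hence its first entry is neither its minimum nor its maximum, a contradiction.

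So $\mu$ is monotone, and by symmetry we may assume that it is increasing. Then the first $r-1$ entries of~$\sigma$ form $\iota_{r-1}$ or $21\oplus\iota_{r-3}$, and the last $r-1$ entries form $\iota_{r-1}$ or $\iota_{r-3}\oplus21$. Consequently,
\[
\max\{\sigma(1),\sigma(2)\}<\sigma(3)<\dots<\sigma(r-2)<\min\{\sigma(r-1),\sigma(r)\}.
\]
Since $\sigma$ is not almost monotone, both its first two and its last two entries form an inversion.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:main}]
The problem is in NP because $\sigma$ is fixed. We prove hardness by induction on the length of~$\sigma$, which is at least four. For length four, Corollary~\ref{cor:base} covers all five symmetry classes. Let $\sigma$ be longer. If removing its first or its last entry leaves a pattern that is not almost monotone, then hardness follows from the induction hypothesis and Lemma~\ref{lem:lift}. Otherwise, it follows from Lemma~\ref{lem:minimal} and Corollary~\ref{cor:base}.
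\end{proof}

\section{Polynomial-Time Algorithms for Almost Monotone Patterns}\label{sec:easy}

Monotone patterns are covered by Theorem~\ref{thm:known}. By symmetry, it remains to treat $\sigma=\iota_k\oplus21$ with $k\ge1$. We split a solution into two parts along a staircase. Below the staircase there are $k-1$ decreasing sequences, and above it there is a noncrossing family of chords. The staircase is not known in advance, but it can be chosen within the recursion for the chords.

Let $\pi$ have length~$n$. A \emph{staircase} is a word obtained by merging the row letters $\mathsf r_n\mathsf r_{n-1}\cdots\mathsf r_1$ with the column letters $\mathsf c_1\mathsf c_2\cdots\mathsf c_n$. A position $(i,j)\in\{1,\dots,n\}^2$ is \emph{high} if $\mathsf r_j$ precedes~$\mathsf c_i$, and \emph{low} otherwise. The set of high positions is closed under increasing either coordinate. Conversely, every set with this closure property is the set of high positions of a staircase: write before each~$\mathsf c_i$ exactly those~$\mathsf r_j$ for which $(i,j)$ is in the set.

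The \emph{chord} of a high point $(i,j)$ is the interval of the word from $\mathsf r_j$ to~$\mathsf c_i$. If $p\nearrow q$ are high points, then their chords are nested. If $p\searrow q$ are high points, then their chords cross if and only if the position $(x(p),y(q))$ is high.

\begin{lemma}\label{lem:staircase}
A set $S$ of points of~$\pi$ avoids $\iota_k\oplus21$ if and only if there is a staircase such that the low points of~$S$ form a union of $k-1$ decreasing sequences and no two chords of high points of~$S$ cross.
\end{lemma}

\begin{proof}
$\Rightarrow$: Let $Q$ be the set of points of~$S$ that end an increasing sequence of $k$ points of~$S$. Declare $(i,j)$ to be high if some $z\in Q$ has $x(z)\le i$ and $y(z)\le j$. No low point belongs to~$Q$. Grouping the low points by the length of the longest increasing sequence that they end therefore gives $k-1$ decreasing sequences.

Suppose that the chords of two high points $p\searrow q$ of~$S$ cross. Then some $z\in Q$ has $x(z)\le x(p)<x(q)$ and $y(z)\le y(q)<y(p)$. In particular, $z$ differs from both $p$ and~$q$, so $z\nearrow p$ and $z\nearrow q$. An increasing sequence of $k$ points ending in~$z$, followed by $p$ and~$q$, is an occurrence of $\iota_k\oplus21$ in~$S$, a contradiction.

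$\Leftarrow$: Suppose that $z_1,\dots,z_k,p,q$ is an occurrence in~$S$. At most $k-1$ of the points $z_1,\dots,z_k$ are low, so $z_k$ is high. Then $p$, $q$, and the position $(x(p),y(q))$ are high as well. Hence the chords of $p$ and~$q$ cross, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dp}
For every fixed $k\ge1$, \las{(\iota_k\oplus21)} can be solved in $O(n^{3k+2})$ time.
\end{lemma}

\begin{proof}
We define a directed acyclic graph whose paths write a staircase and select low points. Its nodes are the triples $(i,j,\mathbf b)$ with $0\le i,j\le n$ and $\mathbf b\in\{1,\dots,n+1\}^{k-1}$. Here $i$ is the number of column letters already written, and $j$ is the number of row letters not yet written. The entry~$b_h$ is the height of the last point in the $h$th decreasing sequence, or $n+1$ if that sequence is empty. Each arc~$e$ has a label and a weight~$\omega(e)$. For $i\ge 1$ or $j\ge1$, as appropriate, the arcs are the following:
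\begin{itemize}
\item an arc from $(i,j,\mathbf b)$ to $(i,j-1,\mathbf b)$ with label~$\mathsf r_j$ and weight~$0$,
\item an arc from $(i-1,j,\mathbf b)$ to $(i,j,\mathbf b)$ with label~$\mathsf c_i$ and weight~$0$, and
\item for each $h$ with $\pi(i)\le j$ and $\pi(i)<b_h$, an arc from $(i-1,j,\mathbf b)$ to $(i,j,\mathbf b')$ with label~$\mathsf c_i$ and weight~$1$, where $\mathbf b'$ arises from~$\mathbf b$ by setting the $h$th entry to~$\pi(i)$.
\end{itemize}
The condition $\pi(i)\le j$ says that the point $(i,\pi(i))$ is low. Call a path \emph{complete} if it leads from $(0,n,(n+1,\dots,n+1))$ to a node of the form $(n,0,\mathbf b)$. Complete paths correspond to staircases together with $k-1$ disjoint decreasing sequences of low points. The weight of the path is the total length of these sequences.

A pair $(e,f)$ of arcs is \emph{matching} if, for some~$i$, the label of~$e$ is $\mathsf r_{\pi(i)}$ and the label of~$f$ is~$\mathsf c_i$. A matching pair that appears on a path in this order is a \emph{chord} of the path. The chords of a complete path are exactly the chords of the high points of~$\pi$. Define the \emph{value} of a path as its weight plus the largest size of a noncrossing set of its chords. By Lemma~\ref{lem:staircase}, the largest value of a complete path is the length of a longest subsequence of~$\pi$ that avoids $\iota_k\oplus21$.

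Let $F(\alpha,\beta)$ be the largest value of a path from node~$\alpha$ to node~$\beta$, or $-\infty$ if there is no such path. We have $F(\alpha,\alpha)=0$. For $\alpha\ne\beta$, the value $F(\alpha,\beta)$ is the maximum of the following terms:
\begin{align*}
&\omega(e)+F(\mathrm{head}(e),\beta)&&\text{for each arc $e$ leaving $\alpha$},\\
&1+\omega(f)+F(\mathrm{head}(e),\mathrm{tail}(f))+F(\mathrm{head}(f),\beta)&&\text{for each matching $(e,f)$ with $e$ leaving $\alpha$}.
\end{align*}
Indeed, every finite term is attained by a path with a noncrossing set of chords. Conversely, consider an optimal path with an optimal set of chords, and let $e$ be its first arc. If $e$ belongs to no selected chord, then the first kind of term applies. If $(e,f)$ is selected, then $\omega(e)=0$, and every other selected chord lies entirely between $e$ and~$f$ or entirely after~$f$. So the second kind of term applies.

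Every arc increases $i-j$ by one. We can thus compute the values $F(\alpha,\beta)$ in order of the difference of this quantity between $\beta$ and~$\alpha$, discarding terms whose nodes are not in the required order. There are $O(n^{2k+2})$ pairs of nodes. Each node has $O(1)$ outgoing arcs, and $O(n^k)$ arcs carry any given label. The total running time is therefore $O(n^{3k+2})$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences for Permutation Graphs}\label{sec:graphs}

The \emph{inversion graph} of a permutation has the points as vertices and the inversions as edges. Graphs of this form are called \emph{permutation graphs}. The theorem of Lewis and Yannakakis does not apply to inputs from a restricted class of graphs. Such restrictions have been studied separately, for example for bipartite graphs~\cite{Yan81} and for chordal graphs~\cite{CKOY17}. Theorem~\ref{thm:main} settles two standard deletion problems on permutation graphs. In \textsc{Chordal Vertex Deletion} and \textsc{Interval Vertex Deletion}, the question is whether a given number of vertex deletions suffices to obtain a chordal graph or an interval graph, respectively.

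\begin{corollary}
\textsc{Chordal Vertex Deletion} and \textsc{Interval Vertex Deletion} are NP-complete on permutation graphs.
\end{corollary}

\begin{proof}
Both problems are in NP. A graph is an interval graph if and only if it has no induced four-cycle and its complement is a comparability graph~\cite{GH64}. The complement of an inversion graph is the comparability graph of~$\nearrow$. Moreover, interval graphs are chordal, and chordal graphs have no induced four-cycle. For an inversion graph, it is therefore equivalent to be chordal, to be an interval graph, and to have no induced four-cycle.

Four points induce a four-cycle if and only if they form the pattern~$3412$. Hence, on the inversion graph of~$\pi$, both problems have optimum $\del_{3412}(\pi)$. The pattern~$3412$ is not almost monotone, so computing this number is NP-hard by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}\small

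\bibitem{Alb07}
M.~H. Albert.
On the length of the longest subsequence avoiding an arbitrary pattern in a random permutation.
\emph{Random Structures Algorithms}, 31(2):227--238, 2007. arXiv:math/0505485.

\bibitem{AAA03}
M.~H. Albert, R.~E.~L. Aldred, M.~D. Atkinson, H.~P. van Ditmarsch, B.~D. Handley, C.~C. Handley, and J.~Opatrny.
Longest subsequences in permutations.
\emph{Australas. J. Combin.}, 28:225--238, 2003.

\bibitem{BW00}
E.~Babson and J.~West.
The permutations $123p_4\cdots p_m$ and $321p_4\cdots p_m$ are Wilf-equivalent.
\emph{Graphs Combin.}, 16(4):373--380, 2000.

\bibitem{BWX07}
J.~Backelin, J.~West, and G.~Xin.
Wilf-equivalence for singleton classes.
\emph{Adv. Appl. Math.}, 38(2):133--148, 2007.

\bibitem{BE13}
J.~Bloom and S.~Elizalde.
Pattern avoidance in matchings and partitions.
\emph{Electron. J. Combin.}, 20(2):P5, 2013.

\bibitem{CKOY17}
Y.~Cao, Y.~Ke, Y.~Otachi, and J.~You.
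Vertex deletion problems on chordal graphs.
arXiv:1707.08690, 2017.

\bibitem{GJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret. Comput. Sci.}, 1(3):237--267, 1976.

\bibitem{Gav73}
F.~Gavril.
Algorithms for a maximum clique and a maximum independent set of a circle graph.
\emph{Networks}, 3(3):261--273, 1973.

\bibitem{GH64}
P.~C. Gilmore and A.~J. Hoffman.
A characterization of comparability graphs and of interval graphs.
\emph{Canad. J. Math.}, 16:539--548, 1964.

\bibitem{Gre74}
C.~Greene.
An extension of Schensted's theorem.
\emph{Adv. Math.}, 14(2):254--265, 1974.

\bibitem{JK17}
V.~Jel\'inek and J.~Kyn\v{c}l.
Hardness of permutation pattern matching.
In \emph{Proc. SODA}, 2017. arXiv:1608.00529.

\bibitem{JOP21}
V.~Jel\'inek, M.~Opler, and J.~Pek\'arek.
Griddings of permutations and hardness of pattern matching.
In \emph{Proc. MFCS}, 2021. arXiv:2107.10897.

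\bibitem{LY80}
J.~M. Lewis and M.~Yannakakis.
The node-deletion problem for hereditary properties is NP-complete.
\emph{J. Comput. Syst. Sci.}, 20(2):219--230, 1980.

\bibitem{NV21}
I.~Newman and N.~Varma.
Strongly sublinear algorithms for testing pattern freeness.
arXiv:2106.04856, 2021.

\bibitem{Pol74}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Comment. Math. Univ. Carolin.}, 15(2):307--309, 1974.

\bibitem{RT86}
P.~Rosenstiehl and R.~E. Tarjan.
Rectilinear planar layouts and bipolar orientations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:343--353, 1986.

\bibitem{TT86}
R.~Tamassia and I.~G. Tollis.
A unified approach to visibility representations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:321--341, 1986.

\bibitem{Tis07}
A.~Tiskin.
Semi-local string comparison: algorithmic techniques and applications.
arXiv:0707.3619, 2007.

\bibitem{Yan81}
M.~Yannakakis.
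Node-deletion problems on bipartite graphs.
\emph{SIAM J. Comput.}, 10(2):310--327, 1981.

\end{thebibliography}

\end{document}
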